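# Limit operators beyond Property A: sharp criteria on ℓ^p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Qian and Wang proved that an operator in the uniform Roe or quasi-local algebra is invertible modulo ghosts if and only if its limit operators are invertible with uniformly bounded inverses. They also showed that the uniform bound is redundant under Property A. We determine exactly when it is redundant: for each 1 < p < ∞, this happens if and only if the limit spaces have Property A uniformly. The Fredholm criterion itself is equivalent to Property A for each 1 < p < ∞, whereas on ℓ¹, ℓ^∞ and c₀ it holds for every space of bounded geometry. Finally, the criterion modulo ghosts fails for every p ∈ (1,∞)∖{2}: there is a space without Property A on which all ℓ^p ghosts are compact.

## 1. Introduction

Throughout, $X$ is an infinite metric space with $N_r:=\sup_x|B(x,r)|<\infty$ for all $r$, where balls are closed. We assume that $d$ is integer-valued. Replacing $d$ by $\lceil d\rceil$ shows that this loses no generality. We write $P_A$ for multiplication by $1_A$, and $\ell^0=c_0$.

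A *band operator* is a matrix with bounded entries that vanish when $d(x,y)$ is large. The norm closure of the band operators on $\ell^p(X)$ is the algebra $\mathcal B^p(X)$ of *band-dominated* operators. Put
$$q_T(r)=\sup\{\|P_ATP_B\|: d(A,B)>r\}.$$
For $1<p<\infty$, the bounded operators with $q_T(r)\to0$ form the *quasi-local* algebra $\mathcal Q^p(X)\supseteq\mathcal B^p(X)$. Thus $\mathcal B^2(X)=C_u^*(X)$ and $\mathcal Q^2(X)=C^*_{ql}(X)$. A *ghost* is an operator whose matrix lies in $c_0(X\times X)$. Limit spaces and limit operators are recalled in §2.

### Known results

1. Lindner and Seidel [LS] proved that on $\mathbb Z^N$, invertibility of all limit operators forces their inverses to be uniformly bounded.
2. Špakula and Willett [SW] proved that if $X$ has Property A and $1<p<\infty$, then the following are equivalent for $T\in\mathcal B^p(X)$: $T$ is Fredholm; all its limit operators are invertible; they are invertible with uniformly bounded inverses. Under the same hypotheses $\mathcal Q^p(X)=\mathcal B^p(X)$ [SZ].
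3. Zhang [Z] extended the theorem of [SW] to $p\in\{0,1,\infty\}$, again for spaces with Property A.
4. The necessity of Property A is obtained in [SW] from non-compact ghosts. For $p=2$ these exist whenever Property A fails, by Roe and Willett [RW]. For $p\in\{0,1,\infty\}$ they never exist; see Chung and Du [CD].
5. Guo, Qian and Wang [GQW, Theorem 1] proved that for any $X$, an element of $C_u^*(X)$ or $C_{ql}^*(X)$ is invertible modulo the ghosts of that algebra if and only if its limit operators are invertible with uniformly bounded inverses. They removed the uniform bound under Property A.

### New results

A family of metric spaces has **uniform Property A** if for all $r,\varepsilon>0$ there is $s$ such that each member $Y$ carries probability vectors $(\xi_y)_{y\in Y}$ with
$$\operatorname{supp}\xi_y\subseteq B(y,s),\qquad \|\xi_x-\xi_y\|_1\le\varepsilon\quad\text{whenever } d(x,y)\le r.$$
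For a single space this is Property A. We say that $X$ has **Property A at infinity** if its limit spaces have uniform Property A. Related notions appear in [P].

**Theorem A.** *Let $1<p<\infty$. The following are equivalent.*

- (a) *$X$ has Property A at infinity.*
- (b) *For every $T\in\mathcal Q^p(X)$, if all limit operators of $T$ are invertible, then their inverses are uniformly bounded.*
- (c) *Statement (b) holds for band operators.*
- (d) *For every $T\in\mathcal Q^p(X)$, the union of the spectra of the limit operators of $T$ is closed.*

*They are also equivalent to the following statement, for either of the algebras $C_u^*(X)$ and $C^*_{ql}(X)$.*

- (e) *An element is invertible modulo ghosts if and only if all its limit operators are invertible.*

**Theorem B.** *Let $1<p<\infty$. Then $X$ has Property A if and only if every band operator on $\ell^p(X)$ whose limit operators have uniformly bounded inverses is Fredholm.*

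The forward implication is in [SW]. The new part is the converse for $p\neq2$.

**Theorem C.** *Let $p\in\{0,1,\infty\}$ and let $X$ be arbitrary. For $T\in\mathcal B^p(X)$ the following are equivalent.*

- (a) *$T$ is Fredholm.*
- (b) *All limit operators of $T$ are invertible, with uniformly bounded inverses.*
- (c) *All limit operators of $T$ are invertible.*
- (d) *$T$ has an inverse in $\mathcal B^p(X)$ modulo compact operators.*

**Theorem D.** *Let $1<p<\infty$ and $p\ne2$.*

- (i) *Let $f$ be a map from $X$ to a real Hilbert space, and put $k(x,y)=\|f(x)-f(y)\|^2$. Suppose that*
$$k_r:=\sup_{d(x,y)\le r}k(x,y)<\infty\ \text{ for all } r,\qquad \sup_x\sum_y e^{-t_0k(x,y)}<\infty\ \text{ for some }t_0>0. \tag{1}$$
*Then every ghost in $\mathcal Q^p(X)$ is compact.*
- (ii) *There is a space satisfying (1) that has Property A at infinity but not Property A. It carries a band operator whose limit operators have uniformly bounded inverses, but which is not invertible modulo ghosts in $\mathcal B^p(X)$ or in $\mathcal Q^p(X)$.*

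Thus neither the Roe–Willett theorem nor [GQW, Theorem 1(1)] extends to any other exponent in $(1,\infty)$. In particular, Theorem B cannot be proved by producing non-compact ghosts.

### Examples for Theorem A

- Property A implies Property A at infinity, by [SW] and Theorem A.
- The limit spaces of a box space of a finitely generated group are isometric to the group [SW, §3]. So all box spaces of exact groups satisfy (a)–(e), including the expanders obtained from $SL_3(\mathbb Z)$.
- Coarse disjoint unions of finite connected graphs with bounded degree and girth tending to infinity satisfy (a)–(e), because their limit spaces are trees.
- The limit spaces of a countable group with a proper left-invariant metric are isometric to the group. So the Lindner–Seidel theorem holds on a group if and only if the group is exact.
- Uniformity in (a) matters. Take 3-regular graphs $G_n$ with girth tending to infinity, and form a coarse disjoint union in which each occurs infinitely often. The limit spaces are the $G_n$ and the 3-regular tree, and each has Property A. For fixed $s$ and large $n$, however, every $A\subseteq G_n$ of diameter at most $s$ has at least $|A|$ outside neighbours. So (a) fails, by Lemma 3.1.

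## 2. Limit operators

Consider triples $(Y,y,S)$, where $(Y,y)$ is a pointed space with an integer-valued metric and $|B(\cdot,r)|\le N_r$, and $S$ is a $Y\times Y$ matrix. Write $(Y_n,y_n,S_n)\to(Y,y,S)$ if there are $R_n\to\infty$ and surjective isometries $\iota_n:B(y,R_n)\to B(y_n,R_n)$ with $\iota_ny=y_n$ and
$$S_n(\iota_na,\iota_nb)\to S(a,b)\qquad(a,b\in Y).$$

Every sequence of triples with uniformly bounded entries has a convergent subsequence. Indeed, enumerate each $Y_n$ in order of distance from $y_n$, and apply a diagonal argument to ball sizes, distances and entries. Along a further subsequence, finitely many additional uniformly bounded sequences of matrices converge through the same $\iota_n$.

If $x_n\to\infty$ in $X$ and $(X,x_n,T)\to(Y,y,S)$, we call $Y$ a *limit space* and $S$ a *limit operator* of $T$. The class of limit spaces does not depend on $T$. Every finite subset of a limit space has isometric copies in $X$ outside any given finite set.

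**Comparison with [GQW] and [SW].** Fix a countably incomplete ultrafilter $\omega$ on a set $I$, and a point $o\in X$. If $[x_i]\in X^\omega$ is afar, then $B([x_i],R)$ is the ultraproduct of the balls $B(x_i,R)$. So for $\omega$-almost all $i$ we have $d(o,x_i)>R$, and there is a pointed isometry between the two balls matching entries to within $1/R$. Hence the operator on each afar galaxy is a limit operator in our sense.

Conversely, write $I=\bigsqcup I_n$ with $I_n\notin\omega$, and put $n(i)=n$ on $I_n$. Then $a\mapsto[\iota_{n(i)}a]$ identifies any of our limit operators with the operator on an afar galaxy.

The limit operators of [SW] arise by taking $I=X$ and $x_i=i$ and varying $\omega$ [GQW, §5]. Each of ours occurs among them, through a non-principal ultrafilter containing $\{x_n:n\ge1\}$. So the three families agree up to relabelling. In particular, our theorems hold for the afar galaxies of any one such ultrapower.

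**Lemma 2.1.** *Consider operators in $\mathcal Q^p(X)$ if $1<p<\infty$, and in $\mathcal B^p(X)$ if $p\in\{0,1,\infty\}$.*

1. *The limit triples of $T$ are closed under change of base point and under convergence.*
2. *Every limit operator $S$ of $T$ satisfies $\|S\|\le\|T\|$ and $q_S\le q_T$.*
3. *If $T_1,T_2$ converge to $S_1,S_2$ through the same $\iota_n$, then $T_1T_2$ converges to $S_1S_2$.*
4. *$T$ is a ghost if and only if all its limit operators vanish. In particular, ghosts form an ideal.*

*Proof.* (1) To move the base point to $y'$, use the points $\iota_ny'$ and the radii $R_n-d(y,y')$. Next suppose that limit triples $(Y_n,y_n,S_n)$ converge through $\iota_n$. Choose $x_n$ with $d(o,x_n)\ge n$ and a pointed surjective isometry $B(y_n,R_n)\to B(x_n,R_n)$ matching the entries of $S_n$ and $T$ to within $1/n$. Compose it with $\iota_n$.

(2) These norms are suprema over finite submatrices.

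(3) We have
$$\Big|(T_1T_2)(x,x')-\sum_{z\in B(x,r)}T_1(x,z)T_2(z,x')\Big|\le q_{T_1}(r)\|T_2\|.$$
By (2), the same bound holds for $S_1S_2$. Let $n\to\infty$ and then $r\to\infty$.

(4) A ghost clearly has only zero limit operators. If $T$ is not a ghost, there are distinct pairs $(x_n,x_n')$ with $|T(x_n,x_n')|\ge\varepsilon>0$. Since $q_T(r)\to0$, the distances $d(x_n,x_n')$ are bounded. Hence $x_n\to\infty$, and a subsequence gives a non-zero limit operator. ∎

## 3. Uniform Property A

An *$(r,s)$-family* is a collection of sets of diameter at most $s$ whose pairwise distances exceed $r$. For $A\subseteq F$ put $\partial^F_rA=\{x\in F\setminus A:d(x,A)\le r\}$. We use two conditions on a space $Y$.

- $\mathrm{ULA}(r,\varepsilon,s)$: every non-empty finite $F\subseteq Y$ contains a non-empty $A$ with $\operatorname{diam}A\le s$ and $|\partial_r^FA|\le\varepsilon|A|$.
- $\mathrm{MS}(r,\delta,s)$: for every finitely supported measure $\mu$ on $Y$, the union of some $(r,s)$-family has measure at least $(1-\delta)\mu(Y)$.

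These are uniform local amenability [BNSWW] and metric sparsification [CTWY]. Their equivalence with Property A is due to [BNSWW], [CTWY], Sako [Sa] and Elek [E]. We include a proof because we need uniformity over families.

**Lemma 3.1.** *Consider spaces with $|B(\cdot,r)|\le N_r$ for all $r$.*

1. *For each $r$ and $0<\delta<1$ there is $\varepsilon=\varepsilon(N_r,\delta)>0$ such that $\mathrm{ULA}(r,\varepsilon,s)$ implies $\mathrm{MS}(r,\delta,s)$, for every $s$.*
2. *For a family of such spaces, the following are equivalent:*
   - (α) *it has uniform Property A;*
   - (β) *for all $r,\varepsilon$ there is $s$ such that every member satisfies $\mathrm{ULA}(r,\varepsilon,s)$;*
   - (γ) *for all $r,\delta$ there is $s$ such that every member satisfies $\mathrm{MS}(r,\delta,s)$.*

*Proof.* (1) Put $L=3N_r/\delta$, $m=\lceil3/\delta\rceil$ and $\varepsilon=\delta/(3L^m)$. Given a finite set $F$, repeatedly apply ULA to what remains of it, each time removing the set obtained together with its boundary. This shows:

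(∗) Every finite $F$ contains an $(r,s)$-family that misses at most $\varepsilon|F|$ of its points.

Let $\mu$ be a finitely supported probability measure. Delete from its support every $x$ for which some $y\in B(x,r)$ has $\mu(y)>L\mu(x)$. The mass lost is at most $N_r/L=\delta/3$. Put $h(x)=\lfloor\log_L\mu(x)\rfloor$. Surviving points at distance at most $r$ satisfy $|h(x)-h(y)|\le1$.

Next delete the points whose $h$-value lies in the residue class modulo $m$ of least mass. This loses at most $\delta/3$. Group the remaining points according to the intervals between deleted $h$-values. The resulting sets $F_j$ are more than $r$ apart, and $\max_{F_j}\mu\le L^m\min_{F_j}\mu$. Applying (∗) to each $F_j$ loses total mass at most $\varepsilon L^m=\delta/3$.

(2) Part (1) gives (β)⇒(γ).

For (α)⇒(β), take vectors $\xi_x$ for the parameters $(r,\varepsilon/N_r)$, with support radius $s$. For $t>0$, the set $A_{z,t}=\{x\in F:\xi_x(z)>t\}$ has diameter at most $2s$. Moreover,
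$$\sum_z\int_0^\infty|A_{z,t}|\,dt=|F|,\qquad \sum_z\int_0^\infty|\partial^F_rA_{z,t}|\,dt\le\sum_{\substack{x,y\in F\\ d(x,y)\le r}}\|\xi_x-\xi_y\|_1\le\varepsilon|F|.$$
So some non-empty $A_{z,t}$ witnesses $\mathrm{ULA}(r,\varepsilon,2s)$.

For (γ)⇒(α), let $F\subseteq Y$ be finite. By the minimax theorem there is a random $(r,s)$-family in $F$ that covers each point of $F$ with probability at least $1-\delta$. Let $\xi_x^F$ be the expectation of the uniform distribution on the member containing $x$, using the point mass at $x$ if there is no such member. Its support lies in $B(x,s)$.

Two covered points at distance at most $r$ lie in the same member. Hence $\|\xi^F_x-\xi^F_y\|_1\le4\delta$ when $d(x,y)\le r$. Let $F$ exhaust $Y$ and pass to a pointwise convergent subsequence. ∎

## 4. Property A at infinity is sufficient

In this section $1<p<\infty$, $X$ has Property A at infinity, and $T\in\mathcal Q^p(X)$. We follow the localisation strategy of [LS] and [SW], but localise inside the limit spaces. An averaging argument, as in [ST], replaces approximation by band operators.

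**Lemma 4.1.** *For each $\eta>0$ there is $s$ with the following property. For every limit operator $S$ of $T$ and every finitely supported unit vector $v$, there is a unit vector $w$ with*
$$\operatorname{supp}w\subseteq\operatorname{supp}v,\qquad\operatorname{diam}\operatorname{supp}w\le s,\qquad\|Sw\|\le\|Sv\|+\eta.$$

*Proof.* Choose $r$ with $q:=q_T(r)\le\eta/10$, and $\delta\in(0,1)$ with $2\|T\|\delta^{1/p}\le\eta/2$. By Lemma 3.1 there is $s$ such that all limit spaces satisfy $\mathrm{MS}(2r,\delta,s)$.

Apply this to $\mu=|v|^p$. We obtain a $(2r,s)$-family of non-empty sets $\Omega_1,\dots,\Omega_m\subseteq\operatorname{supp}v$ whose union $\Omega$ satisfies $\|v-P_\Omega v\|\le\delta^{1/p}$. The unit vector $u=P_\Omega v/\|P_\Omega v\|$ has $\|u-v\|\le2\delta^{1/p}$. Hence $\|Su\|\le\|Sv\|+\eta/2$.

Let $W_i$ be the $r$-neighbourhood of $\Omega_i$. These sets are disjoint, and $d(W_i,\Omega_j)>r$ for $i\ne j$. For a uniformly random subset $J\subseteq\{1,\dots,m\}$,
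$$\sum_{i\ne j}P_{W_i}SP_{\Omega_j}=4\,\mathbb E\Big[\Big(\sum_{i\notin J}P_{W_i}\Big)S\Big(\sum_{j\in J}P_{\Omega_j}\Big)\Big].$$
So this operator has norm at most $4q$. With $u_i=P_{\Omega_i}u$, it follows that
$$\Big(\sum_i\|P_{W_i}Su_i\|^p\Big)^{1/p}\le\|Su\|+4q.$$
Since $\sum_i\|u_i\|^p=1$, some $i$ satisfies $\|P_{W_i}Su_i\|\le(\|Su\|+4q)\|u_i\|$. Also $\|(1-P_{W_i})Su_i\|\le q\|u_i\|$. Take $w=u_i/\|u_i\|$. ∎

Write $\nu(S)=\inf_{\|v\|=1}\|Sv\|$.

**Proposition 4.2.** *The infimum $\nu_0$ of $\nu(S)$ over the limit operators of $T$ is attained.*

*Proof.* Let $s_k$ be given by Lemma 4.1 for $\eta=2^{-k}$. For each $n$, choose a limit operator $S_n$ on a space $Y_n$ and a finitely supported unit vector $v_{n,n+1}$ with $\|S_nv_{n,n+1}\|\le\nu_0+2^{-n}$.

Apply the lemma successively for $k=n,n-1,\dots,1$. This gives unit vectors $v_{n,k}$ with
$$\operatorname{supp}v_{n,k}\subseteq\operatorname{supp}v_{n,k+1},\qquad\operatorname{diam}\operatorname{supp}v_{n,k}\le s_k,\qquad\|S_nv_{n,k}\|\le\nu_0+2^{1-k}.$$
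Pick $y_n\in\operatorname{supp}v_{n,1}$. Then $v_{n,k}$ is supported in $B(y_n,s_k)$ for all $k\le n$.

Pass to a subsequence along which $(Y_n,y_n,S_n)\to(Y,y,S)$ and, for every $k$, the vectors $v_{n,k}\circ\iota_n$ converge to a unit vector $v_k$ in the finite-dimensional space $\ell^p(B(y,s_k))$. By Lemma 2.1, $S$ is a limit operator of $T$. Fatou's lemma gives $\|Sv_k\|\le\nu_0+2^{1-k}$ for every $k$. Thus $\nu(S)=\nu_0$. ∎

If all limit operators are invertible, then $\nu_0>0$, so $\|S^{-1}\|\le1/\nu_0$ for all of them. This proves (a)⇒(b) in Theorem A.

## 5. Necessity: proofs of Theorems A and B

Call a non-empty finite space $F$ *$(r,\varepsilon,n)$-expanding* if $|\partial_r^FA|>\varepsilon|A|$ for every non-empty $A\subseteq F$ of diameter at most $n$. A space fails $\mathrm{ULA}(r,\varepsilon,n)$ exactly when it contains such a set. As in [RW], we use the Laplacians of these sets, but we need no functional calculus.

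Suppose that $E_1,E_2,\ldots\subseteq X$ satisfy
$$E_j\text{ is }(r,\varepsilon,n_j)\text{-expanding},\qquad d(E_i,E_j)>j\quad(i<j). \tag{2}$$
Join distinct points of $E_j$ by an edge when their distance is at most $r$, and let $\Delta_j$ be the graph Laplacian. Put $N=N_r$ and $M_j=1-\Delta_j/N$. This matrix is symmetric and stochastic, so it is a contraction on every $\ell^p(E_j)$, and it fixes $1_{E_j}$.

Given $c_j\in[0,1]$, let
$$M=\bigoplus_jc_jM_j,$$
extended by zero to $X$. This is a band operator.

**Lemma 5.1.** *For $1<p<\infty$ there is $\rho_p<1$ such that each limit operator $S$ of $M$ satisfies one of the following:*

- *$\|S\|_p\le\rho_p$;*
- *$\|S\|_p\le\sup\{c_j:n_j=n\}$ for some $n$ that occurs infinitely often in $(n_j)$.*

*Proof.* Let $u\ge0$ be a function on $E_j$ whose support has diameter at most $n_j$. Apply expansion to the level sets of $u^2$, and then use Cauchy–Schwarz:
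$$\varepsilon\|u\|_2^2\le\sum_{\text{edges }\{x,y\}}|u(x)^2-u(y)^2|\le\langle\Delta_ju,u\rangle^{1/2}(2N)^{1/2}\|u\|_2.$$
Hence $\langle M_ju,u\rangle\le\rho\|u\|_2^2$, where $\rho=1-\varepsilon^2/(2N^2)$. Since $M_j$ is symmetric with non-negative entries, its compression to any set of diameter at most $n_j$ has $\ell^2$ norm at most $\rho$. By Riesz–Thorin, this compression has $\ell^p$ norm at most
$$\rho_p:=\rho^{2\min(1/p,\,1-1/p)}<1.$$

Now let $x_m\to\infty$ and $(X,x_m,M)\to(Y,y,S)$ with $S\ne0$. For large $m$, the point $x_m$ lies within a fixed distance of some $E_{j(m)}$, and $j(m)\to\infty$. By (2), for each fixed $R$ the ball $B(x_m,R)$ eventually meets no other $E_i$. So each finite compression of $S$ is a limit of compressions of $c_{j(m)}M_{j(m)}\oplus0$ to sets of bounded diameter.

Along a subsequence, $n_{j(m)}$ either tends to infinity or is constant. These two cases give the two alternatives. ∎

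**Proof of Theorem A.** We have proved (a)⇒(b), and (b)⇒(c) is trivial.

For (b)⇒(d), let $\lambda$ lie outside the union of the spectra. Applying (b) to $T-\lambda$ bounds the resolvents at $\lambda$ uniformly. So a neighbourhood of $\lambda$ also lies outside the union.

Statement (b) for $p=2$, together with [GQW, Theorem 1(1)], gives (a)⇒(e).

Now suppose (a) fails. By Lemma 3.1 there are $r,\varepsilon$ such that, for every $n\ge1$, some limit space contains an $(r,\varepsilon,n)$-expanding set $F_n$. Each $F_n$ has isometric copies in $X$ outside any finite set. Fix a sequence $(n_j)$ taking every positive integer value infinitely often, and choose copies $E_j$ of $F_{n_j}$ satisfying (2). Put
$$c_j=1-1/n_j,\qquad T=1-M.$$
By Lemma 5.1, every limit operator of $M$ has norm less than $1$. So every limit operator of $T$ is invertible, for all $1<p<\infty$.

Fix $n$. The infinitely many sets $E_j$ with $n_j=n$ have the same diameter and satisfy $T1_{E_j}=n^{-1}1_{E_j}$. Choose base points in them. Pass to a subsequence along which the triples converge and the preimages of these sets equal one fixed finite set $F$. The resulting limit operator $S$ satisfies $S1_F=n^{-1}1_F$.

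Thus $\|S^{-1}\|\ge n$, so (c) fails. The union of the spectra contains every $1/n$ but not $0$, so (d) fails. By [GQW, Theorem 1(1)], $T$ is not invertible modulo ghosts in either C\*-algebra, so (e) fails. ∎

**Proof of Theorem B.** One direction is [SW]. Suppose $X$ lacks Property A. By Lemma 3.1 there are $r,\delta$ such that $X$ fails $\mathrm{MS}(r,\delta,s)$ for every $s$.

The same is true of $X\setminus K$ for every finite $K$. Indeed, given an $(r,s)$-family in $X\setminus K$, merge $K$ and all members within distance $r$ of $K$ into one set. The result is an $(r,\operatorname{diam}K+2r+2s)$-family in $X$ that covers $K$ and everything previously covered.

By Lemma 3.1(1), there is a single $\varepsilon>0$ such that every $X\setminus K$ contains $(r,\varepsilon,j)$-expanding sets for all $j$. So we can arrange (2) with $n_j=j$ (compare [FLZ, Proposition 2.2]).

Take $c_j=1$ and $T=1-M$. By Lemma 5.1, all limit operators of $T$ have inverses of norm at most $(1-\rho_p)^{-1}$. But $\ker T$ contains every $1_{E_j}$, so $T$ is not Fredholm. ∎

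## 6. Proof of Theorem C

The algebras $\mathcal B^0(X)$ and $\mathcal B^\infty(X)$ both consist of the matrices with
$$\|T\|=\sup_x\sum_y|T(x,y)|<\infty,\qquad q_T(r)=\sup_x\sum_{d(x,y)>r}|T(x,y)|\to0.$$
The algebra $\mathcal B^1(X)$ consists of their transposes.

The operators $T$ on $c_0$, $T^{\mathsf t}$ on $\ell^1$ and $T$ on $\ell^\infty$ are successive adjoints, and the same holds for limit operators. Fredholmness, compactness and invertibility each hold for an operator exactly when they hold for its adjoint, and the inverses have equal norms. It therefore suffices to treat $T\in\mathcal B^0(X)$.

Suppose $(X,x_n,T)\to(Y,y,S)$. For a finitely supported $u$ on $Y$ and large $n$, let $u^{(n)}=u\circ\iota_n^{-1}$, extended by zero. For finitely supported $u,w$ we have
$$\|Tu^{(n)}\|_\infty\to\|Su\|_\infty,\qquad\|T^{\mathsf t}u^{(n)}-w^{(n)}\|_1\to\|S^{\mathsf t}u-w\|_1. \tag{3}$$
Indeed, the vectors converge on the $r$-neighbourhood of the supports. The remaining parts have norms at most $q_T(r)\|u\|_\infty$ and $q_T(r)\|u\|_1$ respectively.

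The implications (d)⇒(a) and (b)⇒(c) are immediate.

**(a)⇒(b).** There are $c>0$ and a finite set $K$ such that
$$\|Tu\|_\infty\ge c\|u\|_\infty,\qquad\|T^{\mathsf t}u\|_1\ge c\|u\|_1$$
for all finitely supported $u$ vanishing on $K$. Otherwise one of these two Fredholm operators would map a sequence of disjointly supported unit vectors to a null sequence. Applying a parametrix would give a convergent subsequence of those vectors, which is impossible.

By (3), every limit operator $S$ on $c_0(Y)$ is bounded below by $c$, and so is its adjoint. Hence $S$ is invertible and $\|S^{-1}\|\le1/c$.

**(c)⇒(d).** We build a parametrix one row at a time.

*Claim.* There are $R$ and a finite set $K$ such that each $x\notin K$ admits a vector $u_x$ with
$$\operatorname{supp}u_x\subseteq B(x,R),\qquad\|u_x\|_1\le R,\qquad\|T^{\mathsf t}u_x-\delta_x\|_1\le\tfrac12.$$

If not, choose $x_n\to\infty$ such that $x_n$ admits no such vector for $R=n$. Along a subsequence, $(X,x_n,T)\to(Y,y,S)$. Since $S^{\mathsf t}$ maps onto $\ell^1(Y)$, some finitely supported $u$ satisfies $\|S^{\mathsf t}u-\delta_y\|_1<1/2$. By (3), for large $n$ in the subsequence, $u^{(n)}$ is an admissible vector for $x_n$ with $R=n$. This contradiction proves the claim.

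Let $L_0$ be the band operator whose row at $x$ is $u_x$ for $x\notin K$, and zero for $x\in K$. The operator norm is the supremum of the $\ell^1$ norms of the rows. Therefore
$$L_0T=1-E-P_K\quad\text{with }E\in\mathcal B^0(X),\ \|E\|\le\tfrac12.$$
Put $L=(1-E)^{-1}L_0\in\mathcal B^0(X)$. Then $LT-1=-(1-E)^{-1}P_K$ is a finite-rank ghost.

Consider any limit operator of $G=TL-1$. Pass to a subsequence along which $T$ and $L$ also converge, to $S$ and $L'$. Lemma 2.1 gives $L'S=1$. Since $S$ is invertible, $SL'=1$, so the given limit operator of $G$ is zero. Hence $G$ is a ghost.

Finally,
$$\sum_y|G(x,y)|\le N_r\sup_y|G(x,y)|+q_G(r).$$
So the absolute row sums of $G$ tend to zero as $x\to\infty$. Thus $G$ is the norm limit of the finite-rank operators $P_FG$ with $F$ finite, and $G$ is compact. ∎

## 7. Proof of Theorem D

For $T\in\mathcal Q^p(X)$ and $z\in\mathbb C$, define the matrix
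$$T_z(x,y)=e^{-zk(x,y)}T(x,y).$$
For positive $z$ these are Schoenberg's Gaussian Schur multipliers. See [LZZ] for related work on Schur multipliers and quasi-locality when $p=2$. The key point here is that for $p\ne2$ they remain contractive on an open sector, which permits analytic continuation.

Let $p'$ be the conjugate exponent, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing of $\ell^p$ with $\ell^{p'}$. Let $(g_x)_{x\in X}$ be a centred real Gaussian process whose covariances are the inner products of the vectors $f(x)$. Put $\sigma_x=\mathbb Eg_x^2$, and note that $\mathbb E(g_x-g_y)^2=k(x,y)$.

**Lemma 7.1.** *Let $\kappa=\dfrac{p-2}{2\sqrt{p-1}}$. On the sector*
$$\Sigma=\{z:|\operatorname{Im}z|<|\kappa|\operatorname{Re}z\}$$
*we have $\|T_z\|\le\|T\|$, and $z\mapsto T_z$ is holomorphic in norm.*

*Proof.* For real $a,b$, put $\alpha=a/p+ib$ and $\beta=a/p'-ib$, so that $\alpha+\beta=a$. Define
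$$\xi_x=\exp\big(\alpha(g_x-a\sigma_x/2)\big),\qquad\eta_x=\exp\big(\beta(g_x-a\sigma_x/2)\big).$$
Then
$$\mathbb E|\xi_x|^p=\mathbb E|\eta_x|^{p'}=\mathbb E\exp(ag_x-a^2\sigma_x/2)=1.$$
Since $\alpha^2-a\alpha=\beta^2-a\beta=-\alpha\beta$, the Gaussian moment formula gives
$$\mathbb E\,\eta_x\xi_y=\exp\Big(-\frac{\alpha\beta}2\big(\sigma_x+\sigma_y-2\,\mathbb Eg_xg_y\big)\Big)=e^{-zk(x,y)},\qquad z=\frac{\alpha\beta}2.$$
So for finitely supported $u,v$,
$$\langle T_zu,v\rangle=\mathbb E\langle T(\xi u),\eta v\rangle. \tag{4}$$
By Hölder's inequality,
$$|\langle T_zu,v\rangle|\le\|T\|\big(\mathbb E\|\xi u\|_p^p\big)^{1/p}\big(\mathbb E\|\eta v\|_{p'}^{p'}\big)^{1/p'}=\|T\|\,\|u\|_p\|v\|_{p'}.$$

Taking $a=\sqrt{2t\,pp'}\cos\theta$ and $b=\sqrt{2t}\sin\theta$ gives $z=t(1+i\kappa\sin2\theta)$. As $t>0$ and $\theta$ vary, these points cover $\Sigma$. This proves the bound.

The function $z\mapsto\langle T_zu,v\rangle$ is holomorphic for finitely supported $u,v$. By the bound, it is holomorphic on $\Sigma$ for all $u\in\ell^p$ and $v\in\ell^{p'}$. Weak-operator holomorphy implies norm holomorphy. ∎

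**Lemma 7.2.** *$\|T_t-T\|\to0$ as $t\downarrow0$.*

*Proof.* We begin with a standard commutator estimate (compare [ST], [SZ]). Let $m\ge1$ be an integer and $Z\subseteq X$. Suppose $\varphi:Z\to[-1,1]$ satisfies $|\varphi(x)-\varphi(y)|\le1/m$ whenever $d(x,y)\le r$. Then
$$\|[P_ZTP_Z,\varphi]\|\le4\|T\|/m+2(2m+1)^2q_T(r). \tag{5}$$

To see this, let $Z_j=\{x\in Z:\lfloor m\varphi(x)\rfloor=j\}$ for $|j|\le m$. Replacing $\varphi$ by $\lfloor m\varphi\rfloor/m$ changes the commutator by at most $2\|T\|/m$, and turns it into
$$\sum_{i,j}\frac{j-i}mP_{Z_i}TP_{Z_j}.$$
The terms with $j-i=1$ have disjoint domains and disjoint ranges, so their sum has norm at most $\|T\|/m$. The same holds for $j-i=-1$. If $|i-j|\ge2$, then $d(Z_i,Z_j)>r$, so that term has norm at most $2q_T(r)$. This proves (5).

Given $\varepsilon>0$, choose $m$ and then $r$ so that the right side of (5) is at most $\varepsilon$. Put $h(x)=e^{i\sqrt{2t}\,g_x}$. Formula (4) with $a=0$ and $b=\sqrt{2t}$ gives
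$$\langle(T_t-T)u,v\rangle=\mathbb E\langle[T,h]u,\bar hv\rangle.$$

Consider the random set
$$Z=\{x:|h(x)-h(y)|\le1/m\text{ for all }y\in B(x,r)\}.$$
Since $\mathbb E|h(x)-h(y)|^2\le2t\,k(x,y)$, Markov's inequality gives
$$\mathbb P(x\notin Z)\le\gamma_t:=2t\,m^2N_rk_r\qquad\text{for every }x.$$
Applying (5) to the real and imaginary parts of $h$ gives $\|P_Z[T,h]P_Z\|\le2\varepsilon$. Also $\|[T,h]\|\le2\|T\|$. Therefore, for finitely supported unit vectors $u\in\ell^p$ and $v\in\ell^{p'}$,
$$\begin{aligned}|\langle(T_t-T)u,v\rangle|&\le2\varepsilon+2\|T\|\,\mathbb E\big(\|P_{X\setminus Z}u\|_p+\|P_{X\setminus Z}v\|_{p'}\big)\\&\le2\varepsilon+2\|T\|\big(\gamma_t^{1/p}+\gamma_t^{1/p'}\big).\end{aligned}$$
Let $t\to0$ and then $\varepsilon\to0$. ∎

**Proof of Theorem D(i).** Let $T\in\mathcal Q^p(X)$ be a ghost, and put $C_0=\sup_x\sum_ye^{-t_0k(x,y)}$. For real $t\ge t_0$ and finite $F$, the Schur test gives
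$$\|T_t-P_FT_tP_F\|\le C_0\sup_{(x,y)\notin F\times F}|T(x,y)|.$$
So $T_t$ is compact for $t\ge t_0$.

Since $p\ne2$, the sector $\Sigma$ is a connected open set containing $(0,\infty)$. By Lemma 7.1, the image of $T_z$ in the Calkin algebra of $\ell^p(X)$ is holomorphic on $\Sigma$. It vanishes on $[t_0,\infty)$, so it vanishes identically. Thus $T_t$ is compact for every $t>0$. By Lemma 7.2, $T$ is compact. ∎

**Proof of Theorem D(ii).** We use the following theorem of Ostrovskii [O]. There are $D\ge3$, $C\ge1$, finite connected $D$-regular graphs $G_n$ with girth tending to infinity, and maps $\phi_n$ from $G_n$ to real $\ell^1$ such that
$$d(x,y)\le\|\phi_n(x)-\phi_n(y)\|_1\le C\,d(x,y).$$

Choose $o_n\in G_n$ and translate so that $\phi_n(o_n)=0$. Let $X=\bigsqcup_nG_n$, with the graph metric on each $G_n$ and
$$d(x,y)=d(x,o_n)+|n^2-m^2|+d(o_m,y)\qquad(x\in G_n,\ y\in G_m,\ n\ne m).$$
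Then $N_r\le(2r+1)D^{r+1}$.

Map $x\in G_n$ to $(n^2,\phi_n(x))$ in the $\ell^1$-sum $\mathbb R\oplus\bigoplus_n\ell^1$, placing $\phi_n(x)$ in the $n$-th summand. This map satisfies the same bi-Lipschitz bounds. The $\ell^1$ metric is a squared Hilbert distance: apply $a\mapsto1_{(-\infty,a]}-1_{(-\infty,0]}\in L^2(\mathbb R)$ in each coordinate. We obtain $f$ with $d\le k\le Cd$. By the bound on $N_r$, condition (1) holds for any $t_0>\log D$.

Every limit space of $X$ is the $D$-regular tree, so $X$ has Property A at infinity. Let $M$ be the direct sum of the simple random walk operators of the $G_n$, and put $T=1-M$. Every limit operator of $M$ is the simple random walk operator on the tree. Its $\ell^2$ norm is $2\sqrt{D-1}/D<1$ by Kesten's formula, and its $\ell^1$ and $\ell^\infty$ norms are $1$. By interpolation its $\ell^p$ norm is less than $1$. So the limit operators of $T$ have uniformly bounded inverses.

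However, $T1_{G_n}=0$ for all $n$, so $T$ is not Fredholm. By [SW], $X$ does not have Property A. By part (i), all ghosts in $\mathcal Q^p(X)$ are compact. Hence $T$ is not invertible modulo ghosts in $\mathcal Q^p(X)$ or in $\mathcal B^p(X)$. ∎

**A remaining question.** For $p\in(1,\infty)\setminus\{2\}$, we have not characterised the spaces on which limit operators detect invertibility modulo ghosts. Property A is sufficient, and Theorem D shows that Property A at infinity is not.
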